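\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[lmargin=2.5cm,rmargin=2.5cm,tmargin=3.5cm,bmargin=2.5cm]{geometry}

\newcommand{\Ab}{\mathbf A}
\newcommand{\Ah}{\widehat{\mathbf A}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\EA}{E_{\rm Ab}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Density near the second critical field]{The Ginzburg-Landau density near the second critical field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For minimizers of the two dimensional Ginzburg-Landau functional just below the second critical field, a theorem of Kachmar expresses the mean density in small squares through the Abrikosov constant. We give a short proof. The cost of cutting off a minimizer is absorbed by the quartic term of the energy, and the density is then found by completing a square. The argument needs neither the sharp $L^\infty$ bound on the order parameter nor any previously known asymptotics of its energy or $L^4$-norm. It remains valid up to the boundary of the sample.
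\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth, bounded and simply connected domain. The Ginzburg-Landau energy of a pair $(\psi,\Ab)\in H^1(\Omega;\C)\times H^1(\Omega;\R^2)$ is
\begin{equation}\label{eq:GL}
\mathcal E(\psi,\Ab)=\int_\Omega\Big(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+(\kappa H)^2|\curl\Ab-1|^2\Big)\,dx\,.
\end{equation}
Here $\kappa$ is a material constant, $H$ is the strength of the applied field, and $|\psi|^2$ is the density of superconducting electrons. For large $\kappa$, superconductivity leaves the bulk of the sample when $H$ crosses the second critical field $H_{C_2}\sim\kappa$. The monographs \cite{FH-b,SS-b} describe the theory on the two sides of this transition.

Above $H_{C_2}$, minimizers concentrate in a surface layer of width of order $\kappa^{-1}$ \cite{Pa}. Below it, their energy is spread evenly over $\Omega$ \cite{SS}. Near the transition they are governed by Abrikosov's problem in the lowest Landau level \cite{Ab,AS,Al}. Fournais and Kachmar \cite{FK-am} showed that the bulk energy dominates the surface energy when
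\begin{equation}\label{eq:regime}
\kappa^{-1/2}\ll1-\frac H\kappa\ll1\,,\qquad(\kappa\to\infty)\,,
\end{equation}
and that the minimum of $\mathcal E$ is then asymptotic to $\EA|\Omega|(\kappa-H)^2$. The definition of the Abrikosov constant $\EA\in[-\frac12,0)$ is recalled in \eqref{eq:EAb}. In the same regime, Kachmar \cite[Theorem~1.1]{K} computed the mean of $|\psi|^2$ over small squares. We prove his theorem in the following form.

\begin{thm}\label{thm:main}
Let $H=H(\kappa)$ satisfy \eqref{eq:regime}. There are constants $C,\kappa_0>0$ and a function $r(\kappa)\to0$ with the following property. Let $\kappa\geq\kappa_0$, let $(\psi,\Ab)$ minimize \eqref{eq:GL}, and let the open set $\mathcal D\subset\Omega$ and the number $p>0$ satisfy
\begin{equation}\label{eq:per}
\big|\{x\in\mathcal D~:~\dist(x,\partial\mathcal D)<t\}\big|\leq p\,t\qquad\text{for all }t>0\,.
\end{equation}
Then
\begin{equation}\label{eq:main}
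\left|\int_{\mathcal D}|\psi|^2\,dx+2\EA\Big[1-\frac H\kappa\Big]|\mathcal D|\right|\leq r(\kappa)\Big[1-\frac H\kappa\Big]|\mathcal D|+\frac{Cp}{\kappa}\,.
\end{equation}
In particular, for every $R_0>0$, uniformly over the squares $Q_\ell\subset\Omega$ of side length $\ell\geq R_0\kappa^{-1/2}$,
\begin{equation}\label{eq:squares}
\frac1{|Q_\ell|}\int_{Q_\ell}|\psi|^2\,dx=-2\EA\Big[1-\frac H\kappa\Big]+o\Big(1-\frac H\kappa\Big)\,,\qquad(\kappa\to\infty)\,.
\end{equation}
\end{thm}

In \cite{K}, formula \eqref{eq:squares} is stated under three further conditions: $\ell\leq R_1\kappa^{-1/4}$, $\ell^2\kappa H\in2\pi\mathbb N$, and $\dist(Q_\ell,\partial\Omega)\geq\kappa^{-1+\rho}$ for some $\rho\in(0,1)$. None of them is needed here. The square may touch $\partial\Omega$ because the surface layer contributes only $\mathcal O(\ell/\kappa)$ to the integral.

The proof in \cite{K} rests on the sharp interior bound $|\psi|\leq C(1-H/\kappa)^{1/2}$ of \cite{FK-am} and on its analogue for entire solutions \cite{FH-jems}. It also uses pointwise elliptic estimates and the comparisons between Dirichlet, periodic and Abrikosov energies of \cite{FK-cpde}. These give the local energy, then the local $L^4$-norm, and finally a lower and an upper bound on the $L^2$-norm by two different arguments. In three dimensions, Kachmar and Nasrallah \cite{KN} replace the $L^\infty$ bound by an $L^4$ bound, at the price of assuming $1-H/\kappa\gg\kappa^{-9/26}$. For fixed $H/\kappa<1$, Helffer and Kachmar \cite{HK} estimate the density from the local energy asymptotics by a concavity argument. The preprints \cite{Ch,DS} concern the value of the Abrikosov constant, which plays no role below.

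Our proof uses none of these results. Its main step is an estimate in a single square, of side of order $\eps^{-2/3}$ magnetic lengths, where $\eps=\kappa/H-1$. It comes from two observations.
\begin{itemize}
\item When a function is split by a quadratic partition of unity, the kinetic energy increases but the quartic energy decreases. For a suitable partition, the net cost has a bound that does not depend on the function. A truncated minimizer is therefore almost minimizing, and no a priori bound on its size is required (Proposition~\ref{prop:loc}).
\item Suitably normalized, the energy of the truncated minimizer exceeds $\EA$ by at least a multiple of $(X+2\EA)^2$, up to $o(1)$, where $X$ is its normalized mean density. This bounds $X$ from both sides at once (Proposition~\ref{prop:density}).
\end{itemize}
We then average over the position of the square. The strip left out along $\partial\mathcal D$ is controlled by the first observation. Apart from textbook analysis, we quote only the bound $|\psi|\leq1$, the Euler-Lagrange equation for $\Ab$, and the limit \eqref{eq:EAb} that defines $\EA$.

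Several of the ideas have earlier sources. Pasting a trial state into a minimizer goes back to \cite{SS}. Projection on the lowest Landau level by means of the spectral gap is used in \cite{AS,Al,FK-am,FK-cpde}; Lemma~\ref{lem:Ab} combines it with Abrikosov's quotient of norms (compare \cite{K-nf,KN}). Squares of intermediate size appear in the upper bound of \cite{K}. The IMS identity with its quartic cross term is recorded in \cite{NR}. Absorbing cut-off errors in a superlinear term is classical for semilinear equations \cite{Br}, and averaging over translates of a cut-off is the sliding method of \cite{CLY}.

We write $a\ll b$ when $a,b>0$ and $a/b\to0$ as $\kappa\to\infty$. We assume \eqref{eq:regime} throughout, take $\kappa$ large, and let $(\psi,\Ab)$ be a minimizer. The constants $C$, the bounds implicit in $o(\cdot)$, and the threshold for $\kappa$ depend only on $\Omega$ and on the function $H(\kappa)$. Finally,
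$$K_s=(-s/2,s/2)^2\,,\qquad K_s(y)=y+K_s\,,\qquad\Ab_0(x)=\tfrac12(-x_2,x_1)\,.$$

\section{Preliminary estimates}

We recall two basic facts (see \cite[Chapter~10]{FH-b} or \cite[Chapter~3]{SS-b}). The maximum principle gives $|\psi|\leq1$. The Euler-Lagrange equation for $\Ab$ and its boundary condition show that $h=\curl\Ab-1$ belongs to $H^1_0(\Omega)$ and satisfies
\begin{equation}\label{eq:EL}
|\nabla h|=(\kappa H)^{-1}\big|{\rm Im}\big(\overline\psi\,(\nabla-i\kappa H\Ab)\psi\big)\big|\,.
\end{equation}
The following standard consequence is all we need to know about the induced field.

\begin{lem}\label{lem:field}
There is $\mathbf a\in H^2(\Omega;\R^2)$ such that $\curl\mathbf a=\curl\Ab-1$ and
$$|\mathbf a(x)-\mathbf a(y)|\leq C\kappa^{-1}|x-y|^{3/4}\,,\qquad(x,y\in\Omega)\,.$$
\end{lem}

\begin{proof}
Since $\mathcal E(\psi,\Ab)\leq\mathcal E(0,\Ab_0)=0$, we have $\|(\nabla-i\kappa H\Ab)\psi\|_{L^2(\Omega)}\leq C\kappa$. By \eqref{eq:EL} and the Poincar\'e inequality, $\|h\|_{H^1(\Omega)}\leq C/\kappa$. Solve $\Delta\varphi=h$ with $\varphi=0$ on $\partial\Omega$, and put $\mathbf a=(-\partial_2\varphi,\partial_1\varphi)$. Elliptic regularity gives $\|\mathbf a\|_{H^2(\Omega)}\leq C/\kappa$, and $H^2(\Omega)$ embeds in $C^{0,3/4}(\overline\Omega)$.
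\end{proof}

\section{The limiting problem}

In this section $R>0$, $R^2\in2\pi\mathbb N$, and norms are taken over $K_R$.

\subsection{The periodic Landau operator}
Let $E_R$ be the space of those $f\in H^1_{\rm loc}(\R^2;\C)$ for which
$$f(x_1+R,x_2)=e^{iRx_2/2}f(x_1,x_2)\,,\qquad f(x_1,x_2+R)=e^{-iRx_1/2}f(x_1,x_2)\,.$$
Extending functions first by zero and then by these rules, we regard $H^1_0(K_s)$ as a subspace of $E_R$ for $s\leq R$. The operator $P_R=-(\nabla-i\Ab_0)^2$ in $L^2(K_R)$, with form domain $E_R$, has compact resolvent. We set
$$L_R={\rm Ker}(P_R-1)\,,\qquad T(f)=\|(\nabla-i\Ab_0)f\|_2^2-\|f\|_2^2\,.$$

Let us recall why $P_R$ has a spectral gap. The operator $D=\partial_1+i\partial_2+\frac12(x_1+ix_2)$ preserves the smooth functions in $E_R$, and satisfies $D^*D=P_R-1$ and $DD^*=P_R+1$. Hence $P_R\geq1$. Moreover, $D$ maps an eigenfunction with eigenvalue $\mu>1$ to one with eigenvalue $\mu-2$, so that $\mu\geq3$. Thus, if $f\in E_R$ is written as $f=v+g$ with $v\in L_R$ and $g\perp L_R$, then
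\begin{equation}\label{eq:gap}
T(f)=T(g)\geq2\|g\|_2^2\geq0\,.
\end{equation}

\subsection{The Abrikosov constant}
Put
$$F_R(f)=\int_{K_R}\Big(\frac12|f|^4-|f|^2\Big)\,dx\,,\qquad c(R)=\min_{v\in L_R}F_R(v)\in\Big[-\frac{R^2}2,0\Big]\,.$$
As in \cite{K}, the constant in Theorem~\ref{thm:main} is defined by
\begin{equation}\label{eq:EAb}
\EA=\lim_{\substack{R\to\infty\\R^2\in2\pi\mathbb N}}\frac{c(R)}{R^2}\,.
\end{equation}
This limit exists and lies in $[-\frac12,0)$ by \cite{AS,FK-cpde}. We abbreviate $\alpha=-2\EA\in(0,1]$.

\begin{lem}\label{lem:Ab}
There is a universal constant $C$ such that every $f\in E_R$ satisfies
$$\|f\|_2\leq\big(-2c(R)\big)^{1/4}\|f\|_4+C\sqrt{R\,T(f)}\,.$$
\end{lem}

\begin{proof}
Let $\gamma=(-2c(R))^{1/4}\leq\sqrt R$. For $v\in L_R\setminus\{0\}$ we have
$$c(R)\leq\min_{t\in\R}F_R(tv)=-\frac{\|v\|_2^4}{2\|v\|_4^4}\,,$$
that is, $\|v\|_2\leq\gamma\|v\|_4$. With $f=v+g$ as in \eqref{eq:gap}, it follows that
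$$\|f\|_2\leq\gamma\|v\|_4+\|g\|_2\leq\gamma\|f\|_4+\sqrt R\,\|g\|_4+\|g\|_2\,.$$
The constant of the embedding $H^1(K_R)\subset L^4(K_R)$ is bounded for $R\geq1$, as one sees by cutting $K_R$ into equal squares of side between $1$ and $2$. We apply this embedding to $|g|$. The diamagnetic inequality $|\nabla|g||\leq|(\nabla-i\Ab_0)g|$ and \eqref{eq:gap} then give
\[\|g\|_4^2+\|g\|_2^2\leq C\big(T(g)+2\|g\|_2^2\big)\leq2C\,T(f)\,.\qedhere\]
\end{proof}

\section{Energy and density in small squares}

Let $\eps=\kappa/H-1$ and $\sigma=\sqrt{\kappa H}$. By \eqref{eq:regime}, $\kappa^{-1}\ll\eps^2\ll1$ and $\sigma/\kappa\to1$. On the dilated domain $\sigma\Omega$ we define
$$u(x)=\Big[1-\frac H\kappa\Big]^{-1/2}\psi(x/\sigma)\,,\qquad\Ah(x)=\sigma\Ab(x/\sigma)\,,$$
and the functional
$$G(f)=\int_{\sigma\Omega}\Big(\frac{|(\nabla-i\Ah)f|^2-|f|^2}{\eps}-|f|^2+\frac12|f|^4\Big)\,dx\,.$$
Since $1-H/\kappa=\eps/(1+\eps)$, a change of variables gives
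$$\mathcal E(\psi,\Ab)=\frac{\eps^2}{1+\eps}\,G(u)+(\kappa H)^2\int_\Omega|\curl\Ab-1|^2\,dx\,.$$
The same identity holds with any other function in place of $\psi$. Hence $u$ minimizes $G$ over $H^1(\sigma\Omega;\C)$. Also $|u|^2\leq2/\eps$, because $|\psi|\leq1$. Our goal is to show that $|u|^2$ has mean close to $\alpha$.

From now on, $R$ is the smallest number such that $R\geq\eps^{-2/3}$ and $R^2\in2\pi\mathbb N$. Then
\begin{equation}\label{eq:R}
\eps R\ll1\qquad\text{and}\qquad(R/\kappa)^{3/4}\ll\eps\,.
\end{equation}
The second relation allows us to treat the field as constant on squares of side at most $R$.

\begin{lem}\label{lem:gauge}
Let $s\leq R$ and $K_s(y)\subset\sigma\Omega$. There is a real function $\omega$ such that $f\mapsto f^\sharp=e^{i\omega}f(\cdot-y)$ maps $H^1_0(K_s)$ onto $H^1_0(K_s(y))$ and, uniformly in $f$, $s$ and $y$,
\begin{equation}\label{eq:gauge}
G(f^\sharp)=\eps^{-1}T(f)+F_R(f)+o(1)\big(T(f)+\|f\|_2^2\big)\,.
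\end{equation}
\end{lem}

\begin{proof}
Put $\mathbf b(x)=\sigma\big(\mathbf a(x/\sigma)-\mathbf a(y/\sigma)\big)$. By Lemma~\ref{lem:field} and \eqref{eq:R}, $|\mathbf b|\leq C(R/\kappa)^{3/4}=o(\eps)$ on $K_s(y)$. The $H^1$ vector field $\Ah-\Ab_0(\cdot-y)-\mathbf b$ is curl free, so it equals $\nabla\omega$ for some $\omega\in H^2(K_s(y))$. As $\nabla\omega\in L^4$, multiplication by $e^{\pm i\omega}$ preserves $H^1_0(K_s(y))$. By the triangle inequality and $T(f)\geq0$,
$$\Big|\,\|(\nabla-i\Ah)f^\sharp\|_2-\|(\nabla-i\Ab_0)f\|_2\Big|\leq o(\eps)\|f\|_2\leq o(\eps)\|(\nabla-i\Ab_0)f\|_2\,.$$
Thus $\|(\nabla-i\Ah)f^\sharp\|_2^2=(1+o(\eps))\big(T(f)+\|f\|_2^2\big)$, which is \eqref{eq:gauge}.
\end{proof}

Given a square $K=K_s(y)$ and a width $w\in(0,s/4]$, we define on $\R^2$
\begin{equation}\label{eq:chi}
d_K(x)=\dist(x,\R^2\setminus K)\,,\qquad\theta=\frac\pi2\sin^2\Big(\frac\pi2\min\Big\{\frac{d_K}w,1\Big\}\Big)\,,\qquad\chi=\sin\theta\,.
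\end{equation}
The cut-off $\chi$ is Lipschitz, takes values in $[0,1]$, vanishes outside $K$, and equals $1$ on $K_{s-2w}(y)$.

\begin{prop}\label{prop:loc}
Let $K=K_s(y)\subset\sigma\Omega$. If $\phi\in H^1_0(K)$ vanishes where $d_K<w$, then
$$G(\chi u)\leq G(\phi)+\frac{Cs^2}{\eps^2w^4}\,.$$
\end{prop}

\begin{proof}
Let $\eta=\cos\theta$. Differentiating $\theta$ and using $t\leq\frac\pi2\sin t$ on $[0,\frac\pi2]$, we find
$$|\nabla\chi|^2+|\nabla\eta|^2=|\nabla\theta|^2\leq\frac{\pi^2}{w^2}\,\theta\Big(\frac\pi2-\theta\Big)\leq\frac{C}{w^2}\,\chi\eta\,.$$
Since $\chi^2+\eta^2=1$ and $\chi^4+\eta^4=1-2\chi^2\eta^2$, expanding the squares gives
\begin{align*}
G(\chi u)+G(\eta u)-G(u)&=\int_K\Big(\frac{|\nabla\theta|^2}{\eps}|u|^2-\chi^2\eta^2|u|^4\Big)\,dx\\
&\leq\int_K\Big(\frac{C}{\eps w^2}\,\chi\eta|u|^2-\big(\chi\eta|u|^2\big)^2\Big)\,dx\leq\frac{Cs^2}{\eps^2w^4}\,.
\end{align*}
The last step is the inequality $at-t^2\leq a^2/4$. Now $\eta u$ vanishes where $d_K\geq w$, and $\phi$ vanishes elsewhere. By minimality, $G(u)\leq G(\eta u+\phi)=G(\eta u)+G(\phi)$. Adding the two inequalities proves the claim.
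\end{proof}

We apply this proposition twice, first with an Abrikosov state as $\phi$ and then with $\phi=0$.

\begin{prop}\label{prop:density}
Let $\chi_y$ be the cut-off \eqref{eq:chi} for the square $K_R(y)$ and the width $w=\eps^{-3/5}$. Uniformly over all $y$ with $K_R(y)\subset\sigma\Omega$,
$$\frac1{R^2}\int\chi_y^2\,|u|^2\,dx=\alpha+o(1)\,.$$
\end{prop}

\begin{proof}
The width satisfies $\eps^{-1/2}\ll w\ll R$. Let $v\in L_R$ be such that $F_R(v)=c(R)$. As $c(R)\leq0$, we have $\frac12\|v\|_4^4\leq\|v\|_2^2\leq R\|v\|_4^2$, so $\|v\|_4^2\leq2R$ and $\|v\|_2^2\leq2R^2$. Put $\zeta=\min\{1,(d_{K_R}/w-1)_+\}$. Testing the equation $P_Rv=v$ against $\zeta^2v$ gives
$$T(\zeta v)=\int_{K_R}|\nabla\zeta|^2|v|^2\,dx\leq\frac{2R^2}{w^2}=o(\eps R^2)\,.$$
The part of $K_R$ where $\zeta\neq1$ has area at most $8wR$. Hence
$$F_R(\zeta v)\leq c(R)+\int_{K_R}(1-\zeta^2)|v|^2\,dx\leq c(R)+\sqrt{8wR}\,\|v\|_4^2=\Big(-\frac\alpha2+o(1)\Big)R^2\,.$$
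Lemma~\ref{lem:gauge} and Proposition~\ref{prop:loc}, with $\phi=(\zeta v)^\sharp$, now yield
\begin{equation}\label{eq:ub}
G(\chi_yu)\leq\Big(-\frac\alpha2+o(1)\Big)R^2\,.
\end{equation}

Write $\chi_yu=f^\sharp$ with $f\in H^1_0(K_R)$, and consider the non-negative numbers
$$X=\frac{\|f\|_2^2}{R^2}\,,\qquad Y=\frac{\|f\|_4^4}{R^2}\,,\qquad Z=\frac{T(f)}{\eps R^2}\,.$$
We must show that $X=\alpha+o(1)$. By \eqref{eq:gauge} and \eqref{eq:ub},
\begin{equation}\label{eq:XYZ}
\big(1+o(1)\big)Z-\big(1+o(1)\big)X+\frac Y2\leq-\frac\alpha2+o(1)\,.
\end{equation}
In particular $Z+Y\leq4X$ for large $\kappa$. Since $X^2\leq Y$ by the Cauchy-Schwarz inequality, $X$, $Y$ and $Z$ are bounded. After division by $R$, Lemma~\ref{lem:Ab} reads
$$X^{1/2}\leq\big((\alpha+o(1))Y\big)^{1/4}+C\sqrt{\eps RZ}\,.$$
As $\eps R\ll1$, this gives $Y\geq X^2/\alpha-o(1)$. We insert this bound in \eqref{eq:XYZ} and drop the term containing $Z$. The result is
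\[\frac{(X-\alpha)^2}{2\alpha}=\frac{X^2}{2\alpha}-X+\frac\alpha2\leq o(1)\,.\qedhere\]
\end{proof}

Let $\mathcal D$ and $p$ be as in Theorem~\ref{thm:main}. We put $U=\sigma\mathcal D$, $q=\sigma p$, and
$$U_t=\{x\in U~:~\dist(x,\partial U)<t\}\,.$$
Condition \eqref{eq:per} becomes $|U_t|\leq qt$ for all $t>0$.

\begin{prop}\label{prop:layer}
We have $\displaystyle\int_{U_{2R}}|u|^2\,dx\leq Cq/\eps$.
\end{prop}

\begin{proof}
Let $s\leq R$ and $K_s(y)\subset\sigma\Omega$, and take $w=s/4$ in \eqref{eq:chi}. We bound $G(\chi u)$ from below by \eqref{eq:gauge} and $T\geq0$, and from above by Proposition~\ref{prop:loc} with $\phi=0$:
$$\frac14\|\chi u\|_4^4-4s^2\leq\int_{K_s(y)}\Big(\frac12|\chi u|^4-2|\chi u|^2\Big)\,dx\leq G(\chi u)\leq\frac{C}{\eps^2s^2}\,.$$
Since $\chi=1$ on $K_{s/2}(y)$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:crude}
\int_{K_{s/2}(y)}|u|^2\,dx\leq C\big(s^2+\eps^{-1}\big)\,.
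\end{equation}
Cover the strip $U_{4s}\setminus U_{2s}$ by those cells of a square grid of mesh $s/2$ that meet it. The concentric double of such a cell has diameter less than $2s$, so it lies in $U$ and \eqref{eq:crude} applies. The cells themselves lie in $U_{5s}$, so there are at most $20q/s$ of them. Therefore
$$\int_{U_{4s}\setminus U_{2s}}|u|^2\,dx\leq Cq\Big(s+\frac1{\eps s}\Big)\,.$$
Summing over the powers of two $s\in[1,R]$, we bound the integral over $U_{2R}\setminus U_2$ by $Cq(R+\eps^{-1})\leq Cq/\eps$. On $U_2$ we use $|u|^2\leq2/\eps$ and $|U_2|\leq2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cut-offs of Proposition~\ref{prop:density} satisfy $\chi_y(x)=\chi_0(x-y)$, and $m=\int\chi_0^2\,dx=(1+o(1))R^2$. Define
$$W(x)=\frac1m\int_{U\setminus U_R}\chi_0(x-y)^2\,dy\,.$$
Since $\chi_0$ is supported in the open disc of radius $R$ about the origin, we have $0\leq W\leq1$, $W=0$ outside $U$, and $W=1$ on $U\setminus U_{2R}$. By Proposition~\ref{prop:layer},
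$$0\leq\int_U|u|^2\,dx-\int_UW|u|^2\,dx\leq\frac{Cq}\eps\,.$$
For $y\in U\setminus U_R$ the square $K_R(y)$ lies in $U$. Fubini's theorem and Proposition~\ref{prop:density} therefore give
$$\int_UW|u|^2\,dx=\big(\alpha+o(1)\big)\,|U\setminus U_R|\,.$$
As $|U_R|\leq qR\leq q/\eps$, we conclude that
$$\Big|\int_U|u|^2\,dx-\alpha|U|\Big|\leq o(1)\,|U|+\frac{Cq}\eps\,.$$
Multiplying by $\sigma^{-2}(1-H/\kappa)$, and using $1-H/\kappa\leq\eps$ and $\sigma/\kappa\to1$, we obtain \eqref{eq:main}.

Finally, the interior of a square $Q_\ell$ satisfies \eqref{eq:per} with $p=4\ell$. If $\ell\geq R_0\kappa^{-1/2}$, then by \eqref{eq:regime},
$$\frac{p}{\kappa|Q_\ell|}=\frac4{\kappa\ell}\leq\frac{4}{R_0}\,\kappa^{-1/2}\ll1-\frac H\kappa\,.$$
Dividing \eqref{eq:main} by $|Q_\ell|$ gives \eqref{eq:squares}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} A. A. Abrikosov. On the magnetic properties of superconductors of the second group. {\it Soviet Phys. JETP} {\bf 5} (1957), 1174--1182.

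\bibitem{AS} A. Aftalion, S. Serfaty. Lowest Landau level approach in superconductivity for the Abrikosov lattice close to $H_{c_2}$. {\it Selecta Math. (N.S.)} {\bf 13} (2007), 183--202.

\bibitem{Al} Y. Almog. Abrikosov lattices in finite domains. {\it Comm. Math. Phys.} {\bf 262} (2006), 677--702.

\bibitem{Br} H. Brezis. Semilinear equations in $\R^N$ without condition at infinity. {\it Appl. Math. Optim.} {\bf 12} (1984), 271--282.

\bibitem{Ch} Q. Cheng. The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability. arXiv:2612.12459.

\bibitem{CLY} J. G. Conlon, E. H. Lieb, H.-T. Yau. The $N^{7/5}$ law for charged bosons. {\it Comm. Math. Phys.} {\bf 116} (1988), 417--448.

\bibitem{DS} G. Di Fratta, V. V. Slastikov. The triangular Abrikosov constant and the Thomas--Fermi $\Gamma$-limit of rotating Bose--Einstein condensates. arXiv:2611.17543.

\bibitem{FH-jems} S. Fournais, B. Helffer. Bulk superconductivity in Type II superconductors near the second critical field. {\it J. Eur. Math. Soc.} {\bf 12} (2010), 461--470.

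\bibitem{FH-b} S. Fournais, B. Helffer. {\it Spectral Methods in Surface Superconductivity.} Progr. Nonlinear Differential Equations Appl. {\bf 77}, Birkh\"auser, 2010.

\bibitem{FK-am} S. Fournais, A. Kachmar. Nucleation of bulk superconductivity close to critical magnetic field. {\it Adv. Math.} {\bf 226} (2011), 1213--1258.

\bibitem{FK-cpde} S. Fournais, A. Kachmar. The ground state energy of the three dimensional Ginzburg-Landau functional. Part I: Bulk regime. {\it Comm. Partial Differential Equations} {\bf 38} (2013), 339--383.

\bibitem{HK} B. Helffer, A. Kachmar. The density of superconductivity in the bulk regime. arXiv:1609.08877.

\bibitem{K} A. Kachmar. The Ginzburg-Landau order parameter near the second critical field. {\it SIAM J. Math. Anal.} {\bf 46} (2014). We refer to the text of arXiv:1308.4236.

\bibitem{K-nf} A. Kachmar. A new formula for the energy of bulk superconductivity. arXiv:1507.02775.

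\bibitem{KN} A. Kachmar, M. Nasrallah. The distribution of 3D superconductivity near the second critical field. arXiv:1511.08565.

\bibitem{NR} D.-T. Nguyen, N. Rougerie. Thomas--Fermi profile of a fast rotating Bose--Einstein condensate. arXiv:2201.04418.

\bibitem{Pa} X.-B. Pan. Surface superconductivity in applied magnetic fields above $H_{C_2}$. {\it Comm. Math. Phys.} {\bf 228} (2002), 327--370.

\bibitem{SS} E. Sandier, S. Serfaty. The decrease of bulk-superconductivity close to the second critical field in the Ginzburg-Landau model. {\it SIAM J. Math. Anal.} {\bf 34} (2003), 939--956.

\bibitem{SS-b} E. Sandier, S. Serfaty. {\it Vortices in the Magnetic Ginzburg-Landau Model.} Progr. Nonlinear Differential Equations Appl. {\bf 70}, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
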